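\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Norms supporting the Calder\'on--Zygmund theorem]{Norms supporting the Calder\'on--Zygmund differentiability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calder\'on--Zygmund theorem on Taylor expansions almost everywhere is considered for a homogeneous elliptic operator with constant coefficients, data in any rearrangement-invariant space $X$, and remainders measured in a general translation-invariant norm. Necessary and sufficient conditions for its validity are established. The remainders have the expected order almost everywhere exactly when $X$ is covered by Orlicz spaces in which the corresponding a priori estimate holds. Otherwise, some solution has an expansion at no point. For Sobolev functions, every rearrangement-invariant norm on the remainder is shown to have a largest admissible space $X$. This space is identified, and is described by one explicit integral for every Orlicz norm.
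\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $1\le m<n$, $1\le p<\frac nm$ and $p^*=\frac{np}{n-mp}$. A theorem of Calder\'on and Zygmund \cite{CZ} states that, if $u\in W^{m,p}_{\loc}(\Rn)$, then for a.e.\ $x$ there is a polynomial $P$ of degree at most $m$ such that
\begin{equation}\label{CZ}
\lim_{r\to0^+}r^{-m}\,\|u-P\|^{\oslash}_{Y(B_r(x))}=0,
\end{equation}
where $Y=L^{p^*}$. The symbol $\oslash$ indicates that Lebesgue measure on the ball is normalized to have total mass one. When $m=0$ and $Y=L^p$, this is the Lebesgue differentiation theorem.

Many versions of \eqref{CZ} are available. The case $m=1$, $Y=L^\infty$ is classical differentiability. Calder\'on \cite{Ca} obtained it under an Orlicz condition on $\nabla u$, and Stein \cite{St} found the optimal assumption $|\nabla u|\in L^{n,1}$. First-order Orlicz--Sobolev spaces are treated by Alberico and Cianchi \cite{AC}. Expansions of any order in rearrangement-invariant norms, and the higher-order form of Stein's theorem, are due to Cavaliere and Cianchi \cite{CC}. Solutions of elliptic systems with $L^1$ or measure data are the subject of \cite{ABC,APR,GR,Ra}.

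The standard proof of \eqref{CZ}, for functions whose $m$-th derivatives lie in a space $X$, has two ingredients. One is a Sobolev embedding $W^mX\to Y$. The other is the \emph{Lebesgue point property} of $X$, which requires that $\|g-g(x)\|^{\oslash}_{X(B_r(x))}\to0$ a.e.\ for every $g\in X_{\loc}$. Cavaliere, Cianchi, Pick and Slav\'ikov\'a \cite{CCPS} characterized the rearrangement-invariant norms with this property. It fails in spaces as common as $L^{p,q}$ with $q>p$. Their result marks the limits of the standard proof, but it does not tell for which pairs $(X,Y)$ the conclusion \eqref{CZ} is true.

We answer this question completely. The answer follows from a principle which holds for elliptic operators, and for remainder norms that need not be rearrangement-invariant. We state this principle first.

Throughout, $n\ge2$ and $Q=(0,1)^n$. By $\LL=\sum_{|\gamma|=m}a_\gamma\partial^\gamma$ we denote an operator with constant matrix coefficients, acting on $\R^d$-valued functions, which is \emph{elliptic}: the matrix $\sum a_\gamma\xi^\gamma$ is injective for $\xi\in\Rn\setminus\{0\}$. Examples are $\nabla^m$, the Laplacian and the symmetric gradient. We allow $m=0$, and then $\LL$ is the identity. A \emph{remainder norm} is a functional $N$, with values in $[0,\infty]$, on the compactly supported functions in $L^1(\Rn;\R^d)$, such that:
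\begin{enumerate}
\item[(R1)] $N$ is subadditive, absolutely homogeneous, translation-invariant, and finite on $C_c^\infty$;
\item[(R2)] for each compact set $K$, one has $\|v\|_{L^1}\le C_KN(v)$ if $v$ is supported in $K$;
\item[(R3)] $N(v)\le\liminf_j N(v_j)$ if $v_j\to v$ in $L^1$ and the $v_j$ are supported in a fixed compact set.
\end{enumerate}
All rearrangement-invariant norms are of this kind, and so are H\"older, Morrey, $BMO$ and $BV$ norms. Set
\[
u_{x,r}(y)=r^{-m}u(x+ry),
\]
and let $\PP_m$ be the space of $\R^d$-valued polynomials of degree at most $m$. In the spirit of \cite{CZ}, we write $u\in T_N(x)$ if there exists $P\in\PP_m$ such that
\[
\limsup_{r\to0^+}N\big(\eta\,(u-P)_{x,r}\big)<\infty\qquad\text{for every }\eta\in C_c^\infty(\Rn).
\]
We write $u\in t_N(x)$ if $P$ can be chosen so that all these upper limits vanish. If $N$ is the norm of a rearrangement-invariant space $Y$, then $u\in t_N(x)$ is the same as \eqref{CZ}.

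Rearrangement-invariant spaces are taken on $(0,1)$; see Section~\ref{S:background}. Given functions $g_1,\dots,g_l$ on $(0,1)$ and positive weights $\lambda_1,\dots,\lambda_l$ with sum $1$, their \emph{mixture} $\bigoplus_k\lambda_kg_k$ is obtained by cutting $(0,1)$ into consecutive intervals of lengths $\lambda_k$, and transplanting $g_k$ to the $k$-th interval by an increasing affine change of variable. Its distribution function is thus a convex combination of those of the $g_k$. In a mixture, a function on $Q$ is replaced by its decreasing rearrangement.

\begin{theorem}\label{T:main}
Let $\LL$ be elliptic, let $N$ be a remainder norm, and let $X$ be a rearrangement-invariant space. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every $u\in L^1_{\loc}$ with $\LL u\in X_{\loc}$ belongs to $T_N(x)$ for a.e.\ $x\in\Rn$.
\item[(ii)] Every such $u$ belongs to $T_N(x)$ for at least one $x\in\Rn$.
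\item[(iii)] There is a constant $C$ such that
\[
\sum_k\lambda_kN(v_k)\le C\,\Big\|\bigoplus_k\lambda_k|\LL v_k|\Big\|_X
\]
for all finite families of functions $v_k\in C_c^\infty(Q)$ and positive weights $\lambda_k$ with sum $1$.
\item[(iv)] Every $f\in X$ belongs to an Orlicz space $L^A$ such that, for some constant $C_A$,
\begin{equation}\label{apriori}
N(v)\le C_A\|\LL v\|_{L^A}\qquad\text{for every }v\in C_c^\infty(Q).
\end{equation}
\end{enumerate}
If the norm of $X$ is absolutely continuous, then they are also equivalent to:
\begin{enumerate}
\item[(v)] Every $u\in L^1_{\loc}$ with $\LL u\in X_{\loc}$ belongs to $t_N(x)$ for a.e.\ $x\in\Rn$.
\end{enumerate}
\end{theorem}

Thus every differentiability theorem of this kind comes from inequalities in Orlicz spaces. The inequality $N(v)\le C\|\LL v\|_X$ is necessary, but in general it is not sufficient. Without absolute continuity, property (v) is characterized as follows.

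\begin{theorem}\label{T:little}
Let $\LL$, $N$ and $X$ be as in Theorem~\ref{T:main}. Property \textup{(v)} holds if, and only if, for every $f\in X$ there is a Young function $A$ such that $\int_0^1A(|f|)<\infty$ and
\begin{equation}\label{modular}
v_j\in C_c^\infty(Q),\quad \int_QA(|\LL v_j|)\to0\qquad\Longrightarrow\qquad N(v_j)\to0.
\end{equation}
\end{theorem}

\begin{remark}
The sufficiency of the Orlicz conditions is proved by adapting known arguments, in particular those of Rai\c t\u a \cite{Ra}, who derives expansions for measure data from inequalities for test functions. The main point is their necessity. One instance of (iv) is well known: by Kauhanen, Koskela and Mal\'y \cite{KKM}, Stein's space $L^{n,1}$ is the union of Calder\'on's Orlicz classes.

If $m=0$ and $N$ is the norm of $X$, then (iii) is a form of the almost concavity condition of \cite{CCPS}, and (iv) says that $X$ is the union of the Orlicz spaces it contains. Spaces with the latter property are studied by Musil, Pick and Tak\'a\v c \cite{MPT}. In this case the equivalence of (iii) and (iv) is close to the theory of $D$- and $D^*$-convex spaces of Kalton \cite{Ka} and of Montgomery-Smith and Semenov \cite{MSS}. The link between convexity in the distribution function and Orlicz norms, used in Lemma~\ref{L:separation}, goes back to those papers.
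\end{remark}

Let us return to Sobolev functions. We say that a pair $(X,Y)$ of rearrangement-invariant spaces has the \emph{Calder\'on--Zygmund property} of order $m$ if every $u\in L^1_{\loc}(\Rn)$ with $\nabla^mu\in X_{\loc}$ satisfies \eqref{CZ} at a.e.\ point. If $m\ge n$, every pair has it, since \eqref{CZ} then holds with $X=L^1$ and $Y=L^\infty$ (see \cite{Ra}). In the rest of this section, except in Proposition~\ref{P:scaling}, we assume that $1\le m<n$, and we set
\[
\alpha=\frac mn,\qquad\beta=1-\alpha,\qquad Hf(s)=\int_s^1f(\sigma)\sigma^{-\beta}\,d\sigma .
\]
Given $Y$, define the family $\WW_Y=\{s\mapsto s^\alpha h^{**}(s):\|h\|_{Y'}\le1\}$, and the rearrangement-invariant norm
\begin{equation}\label{Dnorm}
\|f\|_{\DD_m(Y)}=\sup\Big\{\int_0^1f^*W^*:\ W\text{ is a mixture of members of }\WW_Y\Big\}.
\end{equation}
If only the members of $\WW_Y$ were allowed in \eqref{Dnorm}, one would obtain the optimal domain for the Sobolev embedding into $Y$ (see \cite{KP}). The passage to mixtures is exactly what differentiability costs.

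\begin{theorem}\label{T:ri}
Let $X$ and $Y$ be rearrangement-invariant spaces. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The pair $(X,Y)$ has the Calder\'on--Zygmund property of order $m$.
\item[(ii)] For every $u\in L^1_{\loc}(\Rn)$ with $\nabla^mu\in X_{\loc}$ there exist a point $x$ and $P\in\PP_m$ such that $\|u-P\|^{\oslash}_{Y(B_r(x))}=O(r^m)$ as $r\to0^+$.
\item[(iii)] $X\subset\DD_m(Y)$.
\item[(iv)] $X$ is contained in a rearrangement-invariant space $Z$ which has the Lebesgue point property and satisfies $W^mZ(Q)\to Y(Q)$.
\end{enumerate}
Moreover, $\DD_m(Y)$ has the Lebesgue point property, and it is the union of all Orlicz spaces $L^A$ such that $W^mL^A(Q)\to Y(Q)$.
\end{theorem}

No absolute continuity is assumed here. Formula \eqref{Dnorm} gives $\DD_m(L^\infty)=L^{n/m,1}$ at once, which recovers the theorems of \cite{St,CC} on classical expansions. Every other Orlicz space has a finite-valued Young function, and the next result is the counterpart of Stein's theorem for all of them.

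\begin{theorem}\label{T:orlicz}
Let $B$ be a finite-valued Young function, normalized by $B(1)=1$. Define
\[
B_1(\tau)=\tau^{1/\beta}\max_{1\le\sigma\le\tau}\frac{B(\sigma)}{\sigma^{1/\beta}}\quad(\tau\ge1),
\qquad
\Psi(y)=\int_{\{\tau\ge1:\ \tau B_1(\tau)^\alpha<y\}}\frac{B_1(\tau)}{\tau}\,d\tau\quad(y\ge0).
\]
Let $Y=L^B$ or, more generally, let $Y$ be a rearrangement-invariant space containing $L^B$ whose fundamental function is equivalent to that of $L^B$. Then
\begin{equation}\label{explicit}
\DD_m(Y)=\Big\{f\in L^1(0,1):\ \int_0^1\Psi\big(s^{-\alpha}Hf^*(s)\big)\,ds<\infty\Big\}.
\end{equation}
\end{theorem}

We now specialize these results, beginning with Lorentz norms.

\begin{proposition}\label{P:lorentz}
If $1<p<\frac nm$ and $1\le q\le\infty$, then $\DD_m(L^{p^*,q})=L^{p,\min\{p,q\}}$.
\end{proposition}

Hence the hypothesis $\nabla^mu\in L^p_{\loc}$ of the Calder\'on--Zygmund theorem cannot be weakened within rearrangement-invariant spaces, although the hypothesis of the Sobolev embedding can. For $p<q\le p^*$, all functions in $W^mL^{p,q}$ lie locally in $L^{p^*}$, but some of them have an $L^{p^*}$-expansion of order $m$ at no point.

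The next proposition concerns exponential norms. It also involves the Brezis--Wainger space $L^{\infty,n/m;-1}$, defined by the condition $\int_0^1\big(g^*(s)/\log\frac es\big)^{n/m}\frac{ds}s<\infty$, which is strictly contained in $\exp L^{n/(n-m)}$.

\begin{proposition}\label{P:exp}
Let $\gamma>0$. A function $f\in L^1(0,1)$ belongs to $\DD_m(\exp L^\gamma)$ if, and only if,
\[
\int_0^1\bigg(\frac{Hf^*(s)}{(\log\frac es)^{1/\gamma}}\bigg)^{\frac nm}\frac{ds}{s\log\frac es}<\infty .
\]
Moreover, $\DD_m(\exp L^{n/(n-m)})=\DD_m(L^{\infty,n/m;-1})$.
\end{proposition}

A best space $X$ always exists, but a best remainder norm need not. Let $X_m$ be the smallest rearrangement-invariant space such that $W^mX(Q)\to X_m(Q)$.

\begin{proposition}\label{P:target}
The intersection of all spaces $Y$ such that $(X,Y)$ has the Calder\'on--Zygmund property of order $m$ is $X_m$. A smallest such $Y$ exists if, and only if, $X\subset\DD_m(X_m)$. For $X=L^{p,q}$ with $1<p<\frac nm$, this happens if, and only if, $q\le p$.
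\end{proposition}

The last application includes norms that are not rearrangement-invariant.

\begin{proposition}\label{P:scaling}
Let $\LL$ be elliptic of order $m\ge0$, let $N$ be a remainder norm, and let $1\le p<\infty$. Assume that $N(v)\le C\|\LL v\|_{L^p}$ for $v\in C_c^\infty(Q)$, and that $N(v_0(\cdot/\varepsilon))\ge\varepsilon^{n/p-m}$ for some $v_0\in C_c^\infty(Q)$ and all small $\varepsilon>0$. Then each of the properties \textup{(i)--(v)} of Theorem~\ref{T:main} holds if, and only if, $X\subset L^p$.
\end{proposition}

For instance, all functions with gradient in $X_{\loc}$ are differentiable a.e.\ in the $BMO$ norm exactly when $X\subset L^n$. In the $C^{0,\gamma}$ norm, $0<\gamma<1$, this holds exactly when $X\subset L^{n/(1-\gamma)}$. The corresponding embeddings hold for the larger weak Lebesgue spaces.

\section{Background}\label{S:background}

Rearrangement-invariant spaces on $(0,1)$ are understood in the sense of \cite{BS}, so that they have the Fatou property. The facts in this paragraph and the next can be found in that book. We write $f^*$ for the decreasing rearrangement of $|f|$, $f^{**}(s)=\frac1s\int_0^sf^*$, and $X'$ for the associate space of $X$. One has $L^\infty\to X\to L^1$, inclusions between such spaces are continuous, and dilations are bounded on them. The norm of $X$ is absolutely continuous if $\|f^*\chi_{(0,s)}\|_X\to0$ as $s\to0^+$ for every $f\in X$. For nonnegative $f,g\in L^1(0,1)$, the relation $g\prec f$ means that $g^{**}\le f^{**}$. Equivalently,
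\[
\int_0^1(g-t)_+\le\int_0^1(f-t)_+\qquad\text{for every }t\ge0.
\]
It implies that $\|g\|_X\le\|f\|_X$, and that $\int g^*W^*\le\int f^*W^*$ for every $W$.

A Young function is a convex left-continuous function $A:[0,\infty)\to[0,\infty]$, with $A(0)=0$, which is finite near $0$ and does not vanish identically. The space $L^A$ carries the Luxemburg norm. Its associate space is $L^{\widetilde A}$, with equivalent norms, where $\widetilde A$ is the Young conjugate of $A$. One has $\|g\|_{L^A}\le1$ if and only if $\int A(|g|)\le1$, and, by convexity,
\begin{equation}\label{lux}
\|g\|_{L^A}\le1+\int A(|g|),\qquad\qquad\|g\|_{L^A}<1\ \Longrightarrow\ \int A(|g|)<1 .
\end{equation}

For a function $g$ on a translate of $Q$ we set $\|g\|_X=\|g^*\|_X$. We write $g\in X_{\loc}$ if this norm is finite on every translate of $Q$. For a ball $E$, we set $\|g\|^{\oslash}_{Y(E)}=\|(g\chi_E)^*(|E|\,\cdot)\|_Y$. The remainder norm attached to $Y$ is $N(v)=\|v^*\chi_{(0,1)}\|_Y$. Since dilations are bounded, for this $N$ the conditions $u\in t_N(x)$ and $u\in T_N(x)$ amount to $\|u-P\|^{\oslash}_{Y(B_r(x))}=o(r^m)$ and $O(r^m)$, respectively.

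We need two facts about an elliptic operator $\LL$ of order $m\ge1$.
\begin{enumerate}
\item[(E1)] There is a matrix-valued kernel $\Gamma$, smooth outside the origin and locally integrable together with its derivatives up to order $m-1$, such that $v=\Gamma*\LL v$ for every $v\in C_c^\infty$ (\cite{BVS}; see also \cite[Lemma 2.1]{Ra}).
\item[(E2)] If $u,\LL u\in L^1_{\loc}$, then for a.e.\ $x$ there is $P\in\PP_m$ such that $(u-P)_{x,r}\to0$ in $L^1_{\loc}$ as $r\to0^+$ (\cite[Theorem 1.5]{Ra}, which builds on \cite{ABC,CZ}).
\end{enumerate}
By (E1),
\begin{equation}\label{L1}
\|v\|_{L^1}\le C_1\|\LL v\|_{L^1}\qquad\text{for }v\in C_c^\infty(Q).
\end{equation}
If $m=0$, then \eqref{L1} is trivial and (E2) is Lebesgue's theorem.

Finally, let $1\le m<n$. The reduction principle of Kerman and Pick \cite{KP} (see also \cite{CPS}) states that $W^mX(Q)\to Y(Q)$ if and only if $H:X\to Y$ is bounded. The optimal target $X_m$ is given by $\|h\|_{X_m'}=\|s^\alpha h^{**}(s)\|_{X'}$. For $f\ge0$, Fubini's theorem gives
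\begin{equation}\label{dual}
\|Hf\|_Y=\sup_{w\in\WW_Y}\int_0^1fw .
\end{equation}
So $H:X\to Y$ is bounded if and only if $\WW_Y$ is bounded in $X'$. These conditions are also equivalent to
\begin{equation}\label{test}
\|v\|_Y\le C\|\nabla^mv\|_X\qquad\text{for }v\in C_c^\infty(Q).
\end{equation}
Indeed, the embedding implies \eqref{test}, because (E1) controls the lower-order derivatives. For the converse, move the center of $Q$ to the origin, and take $\zeta\in C_c^\infty(B_{1/2}(0))$ with $\zeta\ge0$ and $\zeta=1$ on $B_{1/4}(0)$. Let $g\ge0$ be bounded, and vanish near $0$ and outside $(0,1)$. The test function $v(x)=\int_0^1g(s)s^{-\beta}\zeta(s^{-1/n}x)\,ds$ satisfies
\[
v(x)\ge Hg\big((4|x|)^n\big)\quad\text{if }|x|<\tfrac14,\qquad
|\nabla^mv(x)|\le C\int_{(2|x|)^n}^{(4|x|)^n}g(s)\,\frac{ds}s .
\]
The last operator is bounded on $L^1$ and on $L^\infty$, hence on $X$. Thus \eqref{test} gives $\|Hg\|_Y\le C\|g\|_X$, and the Fatou property extends this to all $g\ge0$.

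\section{A necessary condition: estimates for mixtures}\label{S:necessary}

In this section we construct functions without expansions. As in \cite[Section 3]{CCPS}, this is done by superposing rescaled copies of bad profiles. The operator $\LL$ and the remainder norm $N$ are fixed, and ``periodic'' means $\mathbb Z^n$-periodic.

Let $K=[-3,3]^n$. Choose $\zeta\in C_c^\infty((-\frac23,\frac53)^n)$ equal to $1$ on $[-\frac13,\frac43]^n$, and let $\{\eta_i\}$ be the finite family of its translates by the points of $\frac13\mathbb Z^n\cap[-2,1]^n$. All $\eta_i$ are supported in $K$. For every $z\in[-2,1]^n$, some $\eta_i$ equals $1$ on $z+Q$ and is supported in $z+(-1,2)^n$. For $w\in L^1(K)$, set
\[
N_*(w)=\|w\|_{L^1(K)}+\max_iN(\eta_iw),\qquad \osc(w)=\inf_{P\in\PP_m}N_*(w-P).
\]
The functional $\osc$ is subadditive and even. By (R2), $\osc(u_{x,r})$ stays bounded as $r\to0^+$ if $u\in T_N(x)$, and tends to $0$ if $u\in t_N(x)$.

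\begin{lemma}\label{L:osc}
\textup{(a)} The functional $\osc$ is lower semicontinuous on $L^1(K)$.

\textup{(b)} If $S$ is smooth and periodic, then $\osc(S_{x,r})\to0$ as $r\to0^+$, uniformly in $x$.

\textup{(c)} There is a constant $C_0$ such that $N(v)\le C_0\osc(w)$ whenever $v\in C_c^\infty(Q)$, $z\in[-2,1]^n$, and $w=v(\cdot-z)$ on $z+[-1,2]^n$.
\end{lemma}

\begin{proof}
(a) Let $w_j\to w$ in $L^1(K)$ and $N_*(w_j-P_j)\le c$. The polynomials $P_j$ are bounded in $L^1(K)$, so a subsequence converges to some $P\in\PP_m$. By (R3), $N_*(w-P)\le c$.

(b) On the Fr\'echet space of smooth functions supported in $K$, $N$ is a finite lower semicontinuous seminorm. By Baire's theorem it is continuous, hence dominated by some $C^k$ norm. If $P$ is the Taylor polynomial of $S$ of degree $m$ at $x$, then $\|(S-P)_{x,r}\|_{C^k(K)}=O(r)$ uniformly in $x$.

(c) Let $P\in\PP_m$. The function $w$ vanishes on a unit cube contained in $K$, so the $L^1$ norm of $P$ on that cube is at most $N_*(w-P)$. Hence the coefficients of $P$, and therefore the numbers $N(\eta_iP)$, are bounded by $CN_*(w-P)$, with $C$ independent of $z$. For a suitable $i$ we have $\eta_iw=v(\cdot-z)$. Thus $N(v)\le N(\eta_i(w-P))+N(\eta_iP)\le(1+C)N_*(w-P)$.
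\end{proof}

For $\kappa>0$, a \emph{$\kappa$-mixture} is a function $G=\bigoplus_k\lambda_k|\LL v_k|$, where $v_k\in C_c^\infty(Q)$ and $N(v_k)\ge\kappa$ for every $k$. An \emph{$\ell$-cube}, for $\ell\in\mathbb N$, is a closed cube of the grid $\ell^{-1}\mathbb Z^n$. Norms and rearrangements of periodic functions are taken on $Q$.

\begin{lemma}\label{L:tiling}
Let $G$ be a $\kappa$-mixture, and let $S$ be smooth and periodic. If $\ell$ is large enough and $r=\frac1{3\ell}$, then for every periodic union $D$ of $\ell$-cubes there exist a smooth periodic function $w$, supported in $D$, and a number $\rho>0$, such that:
\begin{enumerate}
\item[(a)] $(\LL w)^*\le G^*$ and $\|w\|_{L^1}\le C_1\|G\|_{L^1}$;
\item[(b)] if $u$ is periodic and $\|u-S-w\|_{L^1}\le\rho$, then $\osc(u_{x,r})>\frac{\kappa}{3C_0}$ for every $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell$ so large that $\lambda_k\ell^n\ge1$ for all $k$, and $\osc(S_{x,r})\le\frac\kappa{2C_0}$ for all $x$. Assign an index $k$ to each $\ell$-cube, periodically, using $k$ at most $\lceil\lambda_k\ell^n\rceil\le3^n\lambda_k\ell^n$ times per period. If the cube $c+[-r,2r]^n$ is one of those forming $D$ and has index $k$, set $w(y)=r^mv_k((y-c)/r)$ on it. Set $w=0$ elsewhere. For $t\ge0$,
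\[
|\{|\LL w|>t\}\cap Q|\le\sum_k3^n\lambda_k\ell^nr^n\,|\{|\LL v_k|>t\}|=|\{G>t\}| .
\]
Together with \eqref{L1}, this gives (a).

If $x$ lies in the cube above, then $z=(c-x)/r\in[-2,1]^n$, and $w_{x,r}=v_k(\cdot-z)$ on $z+[-1,2]^n$. By Lemma~\ref{L:osc}(c) and the choice of $\ell$,
\[
\osc\big((S+w)_{x,r}\big)\ge\frac{\kappa}{2C_0}\qquad\text{for every }x\in D.
\]
If (b) failed for all $\rho$, there would be periodic functions $u_j\to S+w$ in $L^1(Q)$, and points $x_j\in D\cap\overline Q$ converging to some $x\in D$, with $\osc((u_j)_{x_j,r})\le\frac\kappa{3C_0}$. Since $(u_j)_{x_j,r}\to(S+w)_{x,r}$ in $L^1(K)$, this contradicts Lemma~\ref{L:osc}(a).
\end{proof}

\begin{proposition}\label{P:nowhere}
If $X$ has property \textup{(ii)} of Theorem~\ref{T:main}, then there is $c>0$ such that
\begin{equation}\label{min}
\|G\|_X>c\qquad\text{for every $1$-mixture }G.
\end{equation}
\end{proposition}

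\begin{proof}
Suppose not. By homogeneity, for every $\kappa$ there are $\kappa$-mixtures of arbitrarily small norm in $X$, and hence in $L^1$. We construct $w_j$, $r_j$ and $\rho_j$ inductively, with $\rho_0=1$. At step $j\ge1$, choose a $j$-mixture $G_j$ with $\|G_j\|_X\le2^{-j}$ and
\begin{equation}\label{hump}
C_1\|G_j\|_{L^1}\le2^{-j}\min_{i<j}\rho_i .
\end{equation}
Then apply Lemma~\ref{L:tiling} with $S=\sum_{i<j}w_i$, $D=\Rn$ and some $\ell\ge j$. The series $u=\sum w_j$ converges in $L^1(Q)$, and $\sum\LL w_j$ converges in $X$. So $\LL u\in X_{\loc}$. By \eqref{hump}, $\|u-\sum_{i\le j}w_i\|_{L^1}\le\rho_j$. Hence $\osc(u_{x,r_j})>j/(3C_0)$ for all $x$ and $j$. As $r_j\to0$, the function $u$ belongs to $T_N(x)$ for no $x$.
\end{proof}

The next construction cannot rely on a series converging in $X$. Instead, the large parts of its terms are kept disjoint.

\begin{proposition}\label{P:positive}
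Assume that $X$ has property \textup{(v)} of Theorem~\ref{T:main}. Let $0\le f\in X$ and $\kappa>0$. Then there is $\delta>0$ such that no $\kappa$-mixture $G$ satisfies
\begin{equation}\label{delta}
\int_0^1(G-t)_+\le\delta\int_0^1(f-t)_+\qquad\text{for every }t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Again we construct $w_j$, $r_j$ and $\rho_j$ inductively, with $\rho_0=1$. At step $j$, choose a $\kappa$-mixture $G_j$ satisfying \eqref{delta} with some $\delta_j\le2^{-j}$. The case $t=0$ shows that, for $\delta_j$ small enough, \eqref{hump} holds and $\|G_j\|_{L^1}\le4^{-j-1}$.

For $i<j$, the closed periodic set $E_i=\{|\LL w_i|\ge2^{-i}\}$ satisfies $|E_i\cap Q|\le2^i\|G_i\|_{L^1}\le2^{-i-2}$. Let $D_j$ be the union of the $\ell$-cubes that do not meet $\bigcup_{i<j}E_i$. If $\ell$ is large, then $|D_j\cap Q|\ge\frac12$. Apply Lemma~\ref{L:tiling} with such an $\ell\ge j$, with $D=D_j$ and $S=\sum_{i<j}w_i$. Since $E_j\subset D_j$, the sets $E_j$ are pairwise disjoint.

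The series $u=\sum w_j$ and $\LL u=\sum\LL w_j$ converge in $L^1(Q)$, and
\[
|\LL u|\le1+g,\qquad\text{where }g=\sum_j|\LL w_j|\chi_{E_j}.
\]
By disjointness, $\int_Q(g-t)_+\le\sum_j\int_0^1(G_j-t)_+\le\int_0^1(f-t)_+$ for $t\ge0$. Thus $g^*\prec f$, and $\LL u\in X_{\loc}$. As before, $\osc(u_{x,r_j})>\kappa/(3C_0)$ for $x\in D_j$. So $u\notin t_N(x)$ whenever $x$ lies in infinitely many $D_j$. Such points form a set of measure at least $\frac12$ in $Q$, which contradicts (v).
\end{proof}

\section{Young functions and remainder norms}\label{S:young}

The first lemma converts the conclusions of Section~\ref{S:necessary} into Young functions.

\begin{lemma}\label{L:separation}
Let $f\in L^1(0,1)$ be nonnegative and not a.e.\ zero, and let $\delta>0$. Let $\GG$ be a family of bounded nonnegative measurable functions on $(0,1)$, no mixture $G$ of which satisfies \eqref{delta}. Then there is a Young function $A$ such that
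\[
\int_0^1A(f)=1\qquad\text{and}\qquad\int_0^1A(2g)\ge\delta\quad\text{for every }g\in\GG .
\]
\end{lemma}

\begin{proof}
Let $b=\|f\|_{L^\infty}\in(0,\infty]$. The function $F(t)=\int_0^1(f-t)_+$ is continuous and positive on $[0,b)$. Let $\GG_0=\{g\in\GG:\|g\|_{L^\infty}<b\}$. For $g\in\GG_0$, the function
\[
h_g(t)=\frac1{F(t)}\int_0^1(g-t)_+
\]
is nonnegative, continuous and compactly supported in $[0,b)$. By assumption, the convex hull of these functions does not meet the open ball of radius $\delta$ about $0$ in $C_0([0,b))$. The Hahn--Banach theorem yields a signed measure of total variation $1$ whose integral against each $h_g$ is at least $\delta$. Its variation $\mu$ is a probability measure on $[0,b)$ with the same property. If $\GG_0$ is empty, let $\mu$ be any probability measure on $[0,b)$. Define
\[
A(s)=\int_{[0,b)}\frac{(s-t)_+}{F(t)}\,d\mu(t)\quad\text{if }s\le b,\qquad A(s)=\infty\quad\text{if }s>b .
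\]
Then $A$ is convex, left-continuous, finite on $[0,b)$, and $A(0)=0$. By Fubini's theorem, $\int A(f)=1$, and $\int A(g)=\int h_g\,d\mu\ge\delta$ for $g\in\GG_0$. If $g\in\GG\setminus\GG_0$, then $b<\infty$ and $2g>b$ on a set of positive measure, so that $\int A(2g)=\infty$.
\end{proof}

We turn to the opposite direction. Given a Young function $A$, define the non-decreasing function
\[
\omega_A(\delta)=\sup\Big\{N(v):\ v\in C_c^\infty(Q),\ \int_QA(|\LL v|)\le\delta\Big\}.
\]
Inequality \eqref{apriori} means that $\omega_A(1)<\infty$, and \eqref{modular} means that $\omega_A(0^+)=0$.

\begin{lemma}\label{L:interior}
For every $\eta\in C_c^\infty(\Rn)$ there exist a constant $C_\eta$ and a ball $\Omega$ such that
\[
N(\eta w)\le C_\eta\,\omega_A\Big(\int_\Omega A(|\LL w|)+A\big(\|w\|_{L^1(\Omega)}\big)\Big)
\]
for every Young function $A$ and every $w\in L^1_{\loc}$ with $\LL w\in L^1_{\loc}$.
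\end{lemma}

\begin{proof}
By a partition of unity and (R1), we may assume that $\eta\in C_c^\infty(Q)$. We claim that
\begin{equation}\label{leibniz}
|\LL(\eta w)|\le C\big(|\LL w|+k*(|\LL w|\chi_Q)+\|w\|_{L^1(Q)}\big)\qquad\text{a.e.\ in }Q,
\end{equation}
where the constant $C$ and the probability density $k$ depend only on $\eta$ and $\LL$. This is trivial if $m=0$. If $m\ge1$, let $\Gamma_0$ be the kernel of (E1) multiplied by a smooth cutoff which equals $1$ near $0$ and has sufficiently small support. Then $\sum_\gamma(\partial^\gamma\Gamma_0)a_\gamma=\delta_0I-R$, where $R$ is smooth and is supported in the support of the cutoff. Hence $w=\Gamma_0*\LL w+R*w$. Near the support of $\eta$ this formula involves only the values of $w$ in $Q$. Differentiating it up to $m-1$ times and using the Leibniz rule gives \eqref{leibniz}.

By \eqref{leibniz}, convexity and Jensen's inequality, the function $v=\eta w/(3C)$ satisfies
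\[
\int_QA(|\LL v|)\le\int_QA(|\LL w|)+A\big(\|w\|_{L^1(Q)}\big).
\]
Its mollifications at small scales belong to $C_c^\infty(Q)$ and obey the same bound, again by Jensen's inequality. The conclusion follows from (R3).
\end{proof}

\begin{proposition}\label{P:sufficient}
Let $u,\LL u\in L^1_{\loc}$, and let $A$ be a Young function such that $A(2|\LL u|)$ is integrable on an open cube $Q'$. Then for a.e.\ $x\in Q'$ there is $P\in\PP_m$ such that
\[
\limsup_{r\to0^+}N\big(\eta\,(u-P)_{x,r}\big)\le C_\eta\,\omega_A(0^+)\qquad\text{for every }\eta\in C_c^\infty(\Rn).
\]
\end{proposition}

\begin{proof}
Set $g=\LL u$ and $h=A(2|g|)$. Let $x\in Q'$ be a Lebesgue point of $g$ and $h$ at which (E2) holds, and let $w_r=(u-P)_{x,r}$. Since $w_r\to0$ in $L^1_{\loc}$, the functions $\LL w_r=g(x+r\,\cdot)-\LL P$ tend to $0$ as distributions. So the constant $\LL P$ equals $g(x)$.

Fix a ball $\Omega$. Since $A$ is continuous at $0$, we have $A(|\LL w_r|)\to0$ in measure on $\Omega$. Moreover, $A(|\LL w_r|)\le h(x+r\,\cdot)+h(x)$, and the right-hand side converges in $L^1(\Omega)$. Therefore $\int_\Omega A(|\LL w_r|)\to0$. Also $A(\|w_r\|_{L^1(\Omega)})\to0$. Now apply Lemma~\ref{L:interior}.
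\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:little}}\label{S:general}

\begin{proof}[Proof of Theorem~\ref{T:little}]
Assume the stated condition, and let $\LL u\in X_{\loc}$. On each translate $Q'$ of $Q$, choose $A$ corresponding to the rearrangement of $2|\LL u|\chi_{Q'}$. By Proposition~\ref{P:sufficient}, $u\in t_N(x)$ for a.e.\ $x\in Q'$. This proves (v).

Conversely, assume (v), and let $f\in X$. On replacing $f$ with $|f|+1$, we may suppose that $f\ge1$. For $j\in\mathbb N$, apply Proposition~\ref{P:positive} and Lemma~\ref{L:separation} to $2f$, with $\kappa=1/j$. We obtain $\delta_j>0$ and a Young function $A_j$ such that $\int_0^1A_j(2f)=1$, and
\[
\int_QA_j(2|\LL v|)\ge\delta_j\qquad\text{if }v\in C_c^\infty(Q)\text{ and }N(v)\ge1/j.
\]
Set $A(t)=\sum_j2^{-j}A_j(2t)$. Then $\int_0^1A(f)=1$. In particular $A(1)<\infty$, and $A$ is a Young function. Since $\omega_A(2^{-j-1}\delta_j)\le1/j$, condition \eqref{modular} holds.
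\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Clearly (i) implies (ii). Property (ii) implies \eqref{min} by Proposition~\ref{P:nowhere}, and (iii) implies \eqref{min} trivially.

We show that \eqref{min} implies both (iv) and (iii). Let $f\ge0$ and $\|f\|_X=c$. No $1$-mixture $G$ satisfies $G\prec f$. Lemma~\ref{L:separation}, with $\delta=1$, gives a Young function $A$ such that $\int A(f)=1$, and $\int_QA(2|\LL v|)\ge1$ whenever $N(v)\ge1$. By \eqref{lux} and homogeneity,
\[
N(v)\le2\|\LL v\|_{L^A}\qquad\text{for }v\in C_c^\infty(Q).
\]
This proves (iv). If $f=\bigoplus_k\lambda_k|\LL v_k|$, then \eqref{lux} also gives
\[
\sum_k\lambda_kN(v_k)\le2\sum_k\lambda_k\Big(1+\int_QA(|\LL v_k|)\Big)=2+2\int_0^1A(f)=\frac4c\,\|f\|_X ,
\]
and (iii) follows by homogeneity.

Next assume (iv). Let $\LL u\in X_{\loc}$, and let $Q'$ be a translate of $Q$. There is $A$ satisfying \eqref{apriori} with $\LL u\in L^A(Q')$. After a dilation of the argument of $A$, the function $A(2|\LL u|)$ is integrable on $Q'$, and still $\omega_A(1)<\infty$. Proposition~\ref{P:sufficient} gives (i). Thus (i)--(iv) are equivalent.

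Obviously (v) implies (i). Finally, assume (iv), and let the norm of $X$ be absolutely continuous. We verify the condition of Theorem~\ref{T:little}. It suffices to consider $f=f^*\ge1$. Choose $s_j\downarrow0$ with $\|f\chi_{(0,s_j)}\|_X\le2^{-j}$, and set $f_1=f+\sum_jf\chi_{(0,s_j)}\in X$. Then $f_1(s)/f(s)\to\infty$ as $s\to0^+$. Take $A$ satisfying \eqref{apriori} with $f_1\in L^A$. Since $f_1$ is unbounded, $A$ is finite-valued, and hence $\int A(\lambda f)<\infty$ for every $\lambda>0$. Choose $c_j>0$ so small that $A_1(t)=\sum_jc_jA(2^jt)$ satisfies $\int A_1(f)<\infty$. Then $A_1$ is a Young function, and $\omega_{A_1}(c_j)\le2^{-j}C_A$. So $A_1$ satisfies \eqref{modular}, and (v) holds.
\end{proof}

\section{Proofs of Theorems \ref{T:ri} and \ref{T:orlicz}}\label{S:ri}

Here $1\le m<n$. Let $\WW$ be a family of nonnegative functions which is bounded in $L^1(0,1)$ and contains a nonzero function. Define $\DD(\WW)$ as in \eqref{Dnorm}, with $\WW$ in place of $\WW_Y$. It is a rearrangement-invariant space, since its norm is a supremum of Lorentz norms $\int f^*W^*$ that are uniformly bounded at $f=1$. The family $\WW_Y$ is of this type, because $Y'\to L^1$ gives
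\begin{equation}\label{wbound}
w(s)\le C_Ys^{-\beta}\qquad\text{for }w\in\WW_Y .
\end{equation}

\begin{lemma}\label{L:union}
The space $\DD(\WW)$ is the union of the Orlicz spaces $L^A$ such that $\WW$ is bounded in $L^{\widetilde A}$.
\end{lemma}

\begin{proof}
If $\int\widetilde A(w/c)\le1$ for all $w\in\WW$, then the same holds for all mixtures. By H\"older's inequality, $L^A\to\DD(\WW)$.

Conversely, let $f\ge0$ and $\|f\|_{\DD(\WW)}=1$. Let $\GG$ consist of the bounded functions $g\ge0$ such that $\int gw>1$ for some $w\in\WW$. Suppose that a mixture $G=\bigoplus\lambda_kg_k$ of members of $\GG$ satisfies $G\prec f$. Let $W=\bigoplus\lambda_kw_k$ be the mixture of corresponding members of $\WW$. Then
\[
1<\sum_k\lambda_k\int g_kw_k=\int GW\le\int G^*W^*\le\int f^*W^*\le1,
\]
which is absurd. So Lemma~\ref{L:separation} applies with $\delta=1$. With \eqref{lux}, it gives $A$ such that $f\in L^A$ and $\int gw\le2\|g\|_{L^A}$ for all $w\in\WW$ and all bounded $g\ge0$. By monotone convergence, $\WW$ is bounded in $(L^A)'$.
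\end{proof}

\begin{lemma}\label{L:ac}
The norm of $\DD_m(Y)$ is absolutely continuous for every $Y$.
\end{lemma}

\begin{proof}
Let $f=f^*\in\DD_m(Y)$. By Lemma~\ref{L:union}, after multiplying $f$ by a constant, there are $A$ and $c$ such that $\int A(f)<\infty$ and $\int\widetilde A(w/c)\le1$ for $w\in\WW_Y$.

Fix $a\in(0,1)$. Since $ah^*(a\,\cdot)\prec h^*$, the function $a^\beta w(a\,\cdot)$ belongs to $\WW_Y$ whenever $w$ does. Hence $\int_0^a\widetilde A(a^\beta w/c)\le a$. Split each $w$ at the point $a$, and use \eqref{wbound} on $(a,1)$. It follows that every mixture $W$ satisfies $W\le W_1+C_Ya^{-\beta}$, where $\int\widetilde A(a^\beta W_1/c)\le a$. Young's inequality gives
\[
\|f\chi_{(0,s)}\|_{\DD_m(Y)}\le ca^{-\beta}\Big(\int_0^sA(f)+a\Big)+C_Ya^{-\beta}\int_0^sf .
\]
As $s\to0^+$, the right-hand side tends to $ca^\alpha$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ri}]
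By Lemma~\ref{L:union} and the end of Section~\ref{S:background}, $\DD_m(Y)$ is the union of the spaces $L^A$ with $W^mL^A(Q)\to Y(Q)$. These are exactly the Orlicz spaces for which \eqref{apriori} holds with $\LL=\nabla^m$ and $N$ the norm of $Y$. Hence Theorem~\ref{T:main} gives (ii)$\Leftrightarrow$(iii). By Lemma~\ref{L:ac}, the last assertion of that theorem applies to the space $\DD_m(Y)$. This gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

Now use Theorem~\ref{T:main} with order $0$. The space $Z=\DD_m(Y)$ has absolutely continuous norm, and is a union of Orlicz spaces embedded in it. So it has the Lebesgue point property. By \eqref{dual}, $\|Hf\|_Y\le\|f\|_Z$, whence $W^mZ(Q)\to Y(Q)$. Thus (iii)$\Rightarrow$(iv).

Conversely, let $Z$ be as in (iv). By Theorem~\ref{T:main} with order $0$, every $f\in Z$ lies in a space $L^A$ such that $\|v\|_Z\le C_A\|v\|_{L^A}$ for $v\in C_c^\infty(Q)$. Apply this to the components of $\nabla^mv$, and use \eqref{test} for the pair $(Z,Y)$. We get $\|v\|_Y\le C\|\nabla^mv\|_{L^A}$. Hence $f\in\DD_m(Y)$, and (iii) holds.
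\end{proof}

In what follows we repeatedly use the elementary bound
\begin{equation}\label{pointwise}
s^\alpha f^*(s)\le2\int_{s/2}^sf^*(\sigma)\sigma^{-\beta}\,d\sigma\le2Hf^*(s/2)\qquad\text{for }s\in(0,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:orlicz}]
The function $B_1$ is continuous and increasing, $B_1(1)=1$, and $B_1(\tau)^\beta/\tau$ is non-decreasing. For integers $k\ge0$, set
\[
b_k=B_1(2^k),\qquad w_k(s)=2^{-k}\min\{1/s,b_k\}^\beta,\qquad\WW_0=\{w_k:k\ge0\}.
\]
Note that $w_0=1$.

\smallskip
\emph{Step 1: $\DD_m(Y)=\DD(\WW_0)$.}
By Lemma~\ref{L:union}, it suffices to show that, for any Young function $A$, the boundedness of $H:L^A\to Y$ and the boundedness of $\WW_0$ in $L^{\widetilde A}$ are both equivalent to
\begin{equation}\label{weak}
Hg\big(1/B(\tau)\big)\le C\tau\|g\|_{L^A}\qquad\text{for }\tau\ge1,\ g\ge0 .
\end{equation}

Condition \eqref{weak} says that the functions $\tau^{-1}s^{-\beta}\chi_{(t,1)}(s)$, with $t=1/B(\tau)$, are bounded in $L^{\widetilde A}$. Equivalently, so are the functions $\tau^{-1}\min\{1/s,B(\tau)\}^\beta$. To see this, compare the intervals $(0,t)$ and $(t,2t)$ if $t\le\frac12$, and note that these functions are at most $2$ otherwise. If $\sigma\le\tau$ attains the maximum defining $B_1(\tau)$, then
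\[
\tau^{-1}\min\{1/s,B(\tau)\}^\beta\le\tau^{-1}\min\{1/s,B_1(\tau)\}^\beta\le\sigma^{-1}\min\{1/s,B(\sigma)\}^\beta .
\]
The middle function equals $w_k$ if $\tau=2^k$, and is at most $2w_{k+1}$ if $2^k\le\tau\le2^{k+1}$. Thus \eqref{weak} holds if and only if $\WW_0$ is bounded in $L^{\widetilde A}$.

If $H:L^A\to Y$ is bounded, then \eqref{weak} follows from $Hg(t)\|\chi_{(0,t)}\|_Y\le\|Hg\|_Y$ and the assumption on the fundamental function. The converse is an instance of the known equivalence of weak and strong Orlicz estimates (see \cite{CM}). We include a proof by truncation.

Assume \eqref{weak}. Let $g\ge0$ with $\int A(g)\le1$, and set $U=Hg/C$ and $s_k=|\{U>2^k\}|$. For $k\ge2$ with $s_k>0$, let $g_k=g\chi_{(s_k,s_{k-1})}$ and $a=\max\{\int A(g_k),s_{k-1}\}\le1$. The function $\tilde g=g_k(a\,\cdot)$ has $\|\tilde g\|_{L^A}\le1$, and
\[
H\tilde g(s_k/a)=a^{-\alpha}C2^{k-1}>C2^{k-2}.
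\]
By \eqref{weak} with $\tau=2^{k-2}$, we get $s_kB(2^{k-2})\le a$. Since $s_k\le2^{-k}\|U\|_{L^1}$,
\[
\int_0^1B(U/8)\le1+\sum_{k\ge2}s_kB(2^{k-2})\le2+\sum_{k\ge1}s_k\le2+\|U\|_{L^1}\le2+\|g\|_{L^1}/C .
\]
The last quantity is bounded independently of $g$. So $H:L^A\to L^B\to Y$ is bounded.

\smallskip
\emph{Step 2: the integral in \eqref{explicit} as a series.}
From now on $f=f^*\in L^1(0,1)$ is not a.e.\ zero, and $U=Hf$. Both are extended by $0$ to $[1,\infty)$. For $\tau\ge1$, let $a(\tau)$ be the unique $a>0$ such that
\[
U\big(a/B_1(\tau)\big)=\tau a^\alpha,
\]
and let $a_k=a(2^k)$. Since $U$ is non-increasing, for $\lambda\ge1$ we have
\begin{equation}\label{compare}
U\big(a/B_1(\tau)\big)\ge\lambda^{-1}\tau a^\alpha\quad\Longrightarrow\quad a\le\lambda^{1/\alpha}a(\tau).
\end{equation}
Hence $a(\tau)\le2^{1/\alpha}a(\tau')$ for $\tau\le\tau'\le2\tau$. It also follows that the convergence of $\sum a_k$ is unaffected when $f$ is multiplied by a positive constant. Moreover,
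\[
a(\tau)=B_1(\tau)\,\big|\{s\in(0,1):s^{-\alpha}U(s)>\tau B_1(\tau)^\alpha\}\big| .
\]
By Fubini's theorem, the integral in \eqref{explicit} equals $\int_1^\infty a(\tau)\,d\tau/\tau$. It is therefore finite if and only if $\sum_ka_k<\infty$.

\smallskip
\emph{Step 3: if $f\in\DD(\WW_0)$, then $\sum a_k<\infty$.}
We may assume that $\|f\|_{\DD(\WW_0)}<(1-2^{-\alpha})/4$. Suppose that $\sum a_k>1$. Choose a finitely supported sequence with $0\le\lambda_k\le a_k$ and $\sum\lambda_k=1$. Let
\[
J=\{k:\ \lambda_k>0\text{ and }\lambda_l\le2^{l-k}\lambda_k\text{ for all }l>k\}.
\]
If $\lambda_k>0$ and $i$ maximizes $2^{-i}\lambda_i$ among the indices $i\ge k$, then $i\in J$ and $\lambda_k\le2^{k-i}\lambda_i$. Summing over $k$ gives $\sum_{i\in J}\lambda_i\ge\frac12$.

For $k\in J$, set $c_k=2^{-k}\lambda_k^\beta$ and $V_k(s)=c_ks^{-\beta}\chi_{(\lambda_k/b_k,1)}(s)$. Since $\lambda_k\le a_k$,
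\[
\int_0^1fV_k=c_kU(\lambda_k/b_k)\ge\lambda_k .
\]
If $k<l$ belong to $J$, then $c_l\le2^{-\alpha(l-k)}c_k$. Consequently $\sum_{k\in J}V_k\le(1-2^{-\alpha})^{-1}V$, where $V=\max_{k\in J}V_k$. Now $V_k(s)\le1$ for $s\ge\lambda_k$, and $V_k(s)\le w_k(s/\lambda_k)$ for $s<\lambda_k$. A comparison of distribution functions gives $V^*\le1+W^*$, where $W=\bigoplus_{\lambda_k>0}\lambda_kw_k$. As $w_0=1$, we conclude that
\[
\frac12\le\sum_{k\in J}\int_0^1fV_k\le\frac1{1-2^{-\alpha}}\int_0^1f\,(1+W^*)\le\frac{2\|f\|_{\DD(\WW_0)}}{1-2^{-\alpha}}<\frac12 ,
\]
a contradiction.

\smallskip
\emph{Step 4: an auxiliary estimate.}
Define $\Theta$ on $[0,\infty)$ by $\Theta=0$ on $[0,1)$, and $\Theta(\tau B_1(\tau)^\alpha)=B_1(\tau)$ for $\tau\ge1$. Let $y_k=2^kb_k^\alpha$. The function $\Theta(y)/y$ is non-decreasing, and equals $2^{-k}b_k^\beta$ at $y_k$. Considering the cases $y\le y_k$ and $y>y_k$ separately, we obtain
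\begin{equation}\label{theta}
2^{-k}b_k^\beta\,y\le b_k+\Theta(y)\qquad\text{for }y\ge0 .
\end{equation}
We claim that
\begin{equation}\label{thetaint}
\int_0^1\Theta(f)\le4^{1+1/\alpha}\sum_ka_k .
\end{equation}
Let $E_k=\{y_k\le f<y_{k+1}\}$ and $e_k=\int_{E_k}\Theta(f)$, and assume that $e_k>0$. On $E_k$ we have $\Theta(f)\le b_{k+1}$ and $\Theta(f)\le(2^{-k}f)^{1/\alpha}$. Set $\sigma=e_k/(2b_{k+1})$. The interval $(0,\sigma)$ contributes at most $e_k/2$ to $e_k$. Hence, by \eqref{pointwise},
\[
2^{k/\alpha}\,\frac{e_k}2\le\int_\sigma^1f^{1/\alpha}=\int_\sigma^1\big(s^\alpha f(s)\big)^{1/\alpha-1}f(s)s^{-\beta}\,ds\le\frac12\big(2U(\sigma/2)\big)^{1/\alpha}.
\]
With $a=e_k/4$, this implies $U(a/b_{k+1})\ge\frac14\,2^{k+1}a^\alpha$. By \eqref{compare}, $e_k\le4^{1+1/\alpha}a_{k+1}$. Summing over $k$ proves \eqref{thetaint}.

\smallskip
\emph{Step 5: if $\sum a_k<\infty$, then $f\in\DD(\WW_0)$.}
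Let $W=\bigoplus\lambda_kw_k$. We may assume that each index occurs at most once, since merging repeated indices does not change $W^*$. Let $I_k$ be the interval carrying $w_k$. Choose $\tilde f\ge0$, equimeasurable with $f$, such that $\int\tilde fW=\int fW^*$ (see \cite[Chapter 2, Theorem 2.6]{BS}). Set $f_k=(\tilde f\chi_{I_k})^*\le f$ and $\mu_k=\lambda_k+a_k$. By the Hardy--Littlewood inequality,
\begin{align*}
\int_{I_k}\tilde fW&\le2^{-k}\int_0^{\lambda_k}f_k(s)\min\{\mu_k/s,b_k\}^\beta\,ds\\
&\le2^{-k}b_k^\beta\int_0^{\mu_k/b_k}f_k+2^{-k}\mu_k^\beta\,U(\mu_k/b_k).
\end{align*}
By \eqref{theta}, the first term on the right is at most $\mu_k+\int_{I_k}\Theta(\tilde f)$. The second is at most $\mu_k$, because $\mu_k\ge a_k$. Therefore
\[
\int_0^1fW^*\le2+2\sum_ka_k+\int_0^1\Theta(f).
\]
The right-hand side is independent of $W$, and is finite by \eqref{thetaint}.

Steps 1, 2, 3 and 5 together prove \eqref{explicit}.
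\end{proof}

\section{Proofs of Propositions \ref{P:lorentz}--\ref{P:scaling}}\label{S:examples}

We shall use that $Y_1\subset Y_2$ implies $\DD_m(Y_1)\subset\DD_m(Y_2)$, as is clear from \eqref{Dnorm}.

\begin{proof}[Proof of Proposition~\ref{P:lorentz}]
The space $Z=L^{p,\min\{p,q\}}$ has the Lebesgue point property, since $L^{p,r}$ has it for $1\le r\le p<\infty$ by \cite{CCPS}. Moreover, $W^mZ(Q)\to L^{p^*,q}(Q)$ by the classical Lorentz--Sobolev embedding. Theorem~\ref{T:ri} gives $Z\subset\DD_m(L^{p^*,q})$.

Conversely, let $f\in\DD_m(L^{p^*,q})$. By \eqref{dual}, $Hf^*\in L^{p^*,q}$, and so $f\in L^{p,q}$ by \eqref{pointwise}. Also $f\in\DD_m(L^{p^*,\infty})$. Apply Theorem~\ref{T:orlicz} with $B(\tau)=\tau^{p^*}$. Here $B_1=B$, and $\Psi(y)=(y^p-1)/p^*$ for $y\ge1$. Thus $s^{-\alpha}Hf^*(s)\in L^p$, and $f\in L^p$ by \eqref{pointwise}. Hence $f\in L^{p,q}\cap L^p=Z$.
\end{proof}

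\begin{proof}[Proof of Proposition~\ref{P:exp}]
We may take $B(\tau)$ to be a constant multiple of $e^{\tau^\gamma}$ for large $\tau$. Then $B_1=B$ near infinity. If $y=\tau B(\tau)^\alpha$ is large, then $\tau^\gamma\approx\log y$, and
\[
\Psi(y)\approx\tau^{-\gamma}B(\tau)=y^{1/\alpha}\tau^{-\gamma-1/\alpha}\approx y^{1/\alpha}(\log y)^{-1-1/(\alpha\gamma)} .
\]
For a nonzero $f\in L^1$, the function $U=Hf^*$ satisfies $c\le U(s)\le Cs^{-\beta}$ near $0$, with $c>0$. So $\log(s^{-\alpha}U(s))\approx\log\frac es$ there. The first assertion now follows from Theorem~\ref{T:orlicz}.

Let $Z=\DD_m(\exp L^{1/\beta})$ and $Y_0=L^{\infty,n/m;-1}$. For $\gamma=1/\beta$, the first assertion says that $U\in Y_0$ whenever $f\in Z$. By the Hardy--Littlewood inequality and \eqref{pointwise},
\[
|Hf(s)|\le s^{-\beta}\int_0^sf^*+U(s)\le2\int_0^1\theta^{-\alpha}U(\theta s/2)\,d\theta+U(s).
\]
A change of variables gives $\|U(\theta\,\cdot)\|_{Y_0}\le C\log\frac e\theta\,\|U\|_{Y_0}$ for $0<\theta<1$. Thus $H$ maps $Z$ into $Y_0$, and it is bounded by the closed graph theorem. Since $Z$ has the Lebesgue point property, Theorem~\ref{T:ri} gives $Z\subset\DD_m(Y_0)$. The opposite inclusion holds because $Y_0\subset\exp L^{1/\beta}$.
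\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:target}]
If $(X,Y)$ has the Calder\'on--Zygmund property, then $W^mX(Q)\to Y(Q)$ by Theorem~\ref{T:ri}, and so $X_m\subset Y$.

Given a nonzero $h\in X_m'$, let $Y_h$ be the Lorentz space with norm $\int_0^1g^*h^*$. Every $k$ in the unit ball of $Y_h'$ satisfies $k^{**}\le h^{**}$. Hence every member of $\WW_{Y_h}$ is at most $w_h(s)=s^\alpha h^{**}(s)$, and every mixture $W$ of them satisfies $W^*\le w_h^*$. As $w_h\in X'$, it follows that $X\subset\DD_m(Y_h)$. So $(X,Y_h)$ has the Calder\'on--Zygmund property. The intersection of the spaces $Y_h$ is $X_m''=X_m$. This proves the first assertion, and the second follows from it and Theorem~\ref{T:ri}. If $X=L^{p,q}$, then $X_m=L^{p^*,q}$, and Proposition~\ref{P:lorentz} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:scaling}]
By Theorem~\ref{T:main}, properties (i)--(v) hold for $L^p$, and hence for every $X\subset L^p$. Conversely, each of them implies (iv). Testing \eqref{apriori} on $v_0(\cdot/\varepsilon)$ gives $\varepsilon^{n/p}\le C\|\chi_{(0,\varepsilon^n)}\|_{L^A}$ for small $\varepsilon$. Therefore $A(t)\ge ct^p$ for some $c>0$ and all large $t$, so that $L^A\subset L^p$. Hence $X\subset L^p$.
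\end{proof}

\end{document}
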